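\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sep}{\mathsf{sep}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\pmc}{\mathsf{pmc}}

\begin{document}
\title{Graphs with many minimal separators\\ and potential maximal cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A minimal separator of a graph is an inclusion-wise minimal set of vertices separating some pair of vertices, and a potential maximal clique is a maximal clique of some minimal triangulation. How many of these objects an $n$-vertex graph can have is an open problem that governs the running time of several exact algorithms. For both, the best lower bound has been $1.4457^n$, due to Gaspers and Mackenzie, only slightly above the Moon--Moser number $3^{n/3}\approx 1.4422^n$. We prove that for every sufficiently large $n$ there are $n$-vertex graphs with at least $1.47^n$ minimal separators, with at least $1.46^n$ inclusion-wise minimal cutsets, and with at least $1.54^n$ potential maximal cliques. We derive the three bounds from one result on minimal multiway cuts, whose proof replaces connectivity by a local condition and counts the solutions of that condition in a random regular multigraph. It follows that an algorithm listing all potential maximal cliques can need $1.54^n$ steps, even on graphs of maximum degree at most five and bounded pathwidth.

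\medskip
\noindent{\bf Math.~Subj.~Class.}~(2020): 05C35, 05C40, 05C80, 05C85
\end{abstract}

\section{Introduction}

\subsection{Background}

Many exact algorithms list all vertex sets of a certain kind, so that their analysis comes down to an extremal problem. The model answer is the theorem of Moon and Moser~\cite{MoonMoser}: an $n$-vertex graph has at most $3^{n/3}$ maximal cliques, and this is attained whenever $3$ divides $n$. For most other families of sets, the base of the exponential is unknown; see the monograph of Fomin and Kratsch~\cite{FK}.

\smallskip
Two prominent such families are the minimal separators and the potential maximal cliques (see Section~\ref{sec:prelim} for definitions). Bouchitt\'e and Todinca~\cite{BT01,BT02} showed that the treewidth and the minimum fill-in of a graph can be computed by dynamic programming over these two families. Their method became the basis of exact exponential algorithms for these parameters~\cite{FKTV,FV12} and for finding large induced subgraphs of bounded treewidth~\cite{FTV,FV10}. Extremal bounds of this kind have recently also been used in approximate counting~\cite{CGMW}.

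\smallskip
Let $\sep(n)$ and $\pmc(n)$ denote the largest number of minimal separators, respectively of potential maximal cliques, in a graph on $n$ vertices. Improving on Fomin, Kratsch, Todinca, and Villanger~\cite{FKTV}, Fomin and Villanger proved that $\sep(n)=O(1.6181^n)$~\cite{FV12} and $\pmc(n)=O(1.7347^n)$~\cite{FV10}. The graphs consisting of many paths of length four between two vertices show that both functions are at least $3^{n/3}$, up to a polynomial factor~\cite{FKTV}. It was asked whether this is the correct order, for $\sep(n)$ in~\cite{FK} and for $\pmc(n)$ in~\cite{FV10}. Gaspers and Mackenzie~\cite{GM} answered both questions in the negative by proving that the two functions are $\omega(1.4457^n)$.\footnote{This is the bound in the journal version of~\cite{GM}. The earlier preprint states $\omega(1.4521^n)$. Our bounds exceed both values.} In terms of the vertex cover number instead of the number of vertices, the maximum number of potential maximal cliques was determined up to a constant factor by Korhonen~\cite{Korhonen}, following Fomin et al.~\cite{FLMT}.

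\subsection{Aims and motivation}

Gaspers and Mackenzie concluded their paper with the belief that their lower bound can be improved. Our goal is to confirm this, and to show that neither growth rate is close to $3^{1/3}$.

\smallskip
There are two reasons to expect such an improvement. First, the earlier constructions consist of a few layers placed between two special vertices. The two sides of a separator are then connected for an obvious reason, but the price is high, because a neighbor of one special vertex can never lie on the side of the other. In the graphs that we use, only $o(n)$ vertices are restricted in this way.

\smallskip
Second, the known lower bound on $\pmc(n)$ is deduced from the one on $\sep(n)$, through the fact that a graph has at most $n$ times as many minimal separators as potential maximal cliques~\cite{BT02}. A potential maximal clique can, however, divide a graph into three large parts. This feature plays a role in the vertex cover bounds of~\cite{FLMT,Korhonen}, and we will see that it makes a considerable difference in terms of $n$ as well.

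\subsection{The definition}

We treat divisions into two and into three parts together, by means of the following standard notion.

\begin{definition}\label{def:main}
A \emph{$k$-terminal graph} is a graph $G$ with $k$ distinguished, pairwise non-adjacent vertices $t_1,\ldots,t_k$, called \emph{terminals}. A set $S$ of non-terminals is a \emph{minimal multiway cut} of $G$ if the terminals lie in $k$ different components of $G-S$ and every vertex of $S$ has neighbors in at least two of these $k$ components. We call $S$ \emph{clean} if $G-S$ has no further components.
\end{definition}

\begin{example}\label{ex:path}
A path with three internal vertices, whose ends are the terminals, has three minimal multiway cuts. This is the source of the bound $3^{n/3}$.
\end{example}

\begin{example}\label{ex:triangle}
Take three disjoint paths $(t_1,u_1,v_1)$, $(t_2,u_2,v_2)$, $(t_3,v_3)$ and make $v_1,v_2,v_3$ pairwise adjacent. Choose two of the paths and one non-terminal on each. Each chosen vertex has a neighbor in the component of its own terminal and a neighbor in the component of the terminal of the third path. We obtain $2\cdot 2+2\cdot 1+2\cdot 1=8$ minimal multiway cuts from five non-terminals.
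\end{example}

\subsection{Overview of results}

The paper makes the following three contributions.

\begin{enumerate}[1)]
\item {\bf Potential maximal cliques from three-way cuts.}

After three vertices are added to a $3$-terminal graph, each of its minimal multiway cuts extends to a potential maximal clique (Proposition~\ref{prop:reduction}). Example~\ref{ex:triangle} then gives an explicit family of graphs with $\Omega(8^{n/5})$ potential maximal cliques, where $8^{1/5}>1.515$ (Corollary~\ref{cor:explicit}).

\item {\bf The lower bounds.}

Our main result (Theorem~\ref{thm:main}) states that
\[
\sep(n)\ge 1.47^n \qquad\text{and}\qquad \pmc(n)\ge 1.54^n
\]
for all sufficiently large $n$. It also gives the bound $1.46^n$ for the more restrictive notion of a minimal cutset. We do not determine the growth rates: a gap to the upper bounds remains.

\item {\bf Limits of listing algorithms.}

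The bounds $1.47^n$ and $1.54^n$ hold already for graphs of bounded pathwidth and maximum degree at most six and five, respectively (Corollary~\ref{cor:sparse}). No improvement of the extremal upper bounds can therefore bring the running time of an algorithm that lists all potential maximal cliques below $1.54^n$.
\end{enumerate}

\noindent{\bf Structure of the paper.} Section~\ref{sec:prelim} collects definitions and known facts. Section~\ref{sec:cuts} reduces our problems to counting minimal multiway cuts, and Section~\ref{sec:labels} describes such cuts by local conditions. Theorem~\ref{thm:main} is derived in Section~\ref{sec:main} from a counting lemma, and its algorithmic consequences are given in Section~\ref{sec:algo}. The counting lemma is proved in Section~\ref{sec:proof}. The appendix contains the numerical evaluations.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$ and use the convention $0\ln 0=0$.

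\subsection{Graphs}

Graphs are finite, undirected, and simple. For a set $X$ of vertices, $N(X)$ is the set of vertices outside $X$ that have a neighbor in $X$. A component $C$ of $G-S$ is \emph{full} if $N(C)=S$.

For non-adjacent vertices $a$ and $b$, an \emph{$a,b$-separator} is a set $S$ such that $a$ and $b$ lie in different components of $G-S$. A \emph{minimal separator} is a set that is an inclusion-wise minimal $a,b$-separator for some $a$ and $b$. A \emph{minimal cutset} is an inclusion-wise minimal set $S$ such that $G-S$ is disconnected. We denote by $\cut(n)$ the largest number of minimal cutsets in an $n$-vertex graph. Minimal cutsets are minimal separators, so $\cut(n)\le\sep(n)$.

\begin{proposition}[folklore, see~\cite{FV12}]\label{prop:full}
A set $S$ is a minimal separator of $G$ if and only if $G-S$ has at least two full components.
\end{proposition}

A \emph{minimal triangulation} of $G$ is a chordal graph obtained from $G$ by adding an inclusion-wise minimal set of edges. A \emph{potential maximal clique} of $G$ is a maximal clique of some minimal triangulation of $G$.

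\begin{theorem}[Bouchitt\'e and Todinca~\cite{BT01}]\label{thm:BT}
A set $\Omega\subseteq V(G)$ is a potential maximal clique of $G$ if and only if $G-\Omega$ has no full component and, for every two non-adjacent vertices $u,v\in\Omega$, some component $C$ of $G-\Omega$ satisfies $u,v\in N(C)$.
\end{theorem}

\subsection{Random pairings}

We use the configuration model of Bender and Canfield~\cite{BC} and Bollob\'as~\cite{Bollobas}. Let $d\ge 3$ and let $dn$ be even. Give each vertex $v\in[n]$ the $d$ \emph{half-edges} $(v,1),\ldots,(v,d)$. A \emph{pairing} is a partition of the $dn$ half-edges into pairs. We view it as a $d$-regular multigraph on $[n]$ whose edges are the pairs. A loop contributes two to the degree of its vertex. Loops and pairs of parallel edges count as cycles.

A set of even size $s$ can be partitioned into pairs in $(s-1)!!$ ways. By Stirling's formula,
\begin{equation}\label{eq:stirling}
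\ln s!=s\ln s-s+O(\ln(s+2)),\qquad
\ln\,(s-1)!!=\tfrac12(s\ln s-s)+O(\ln(s+2)).
\end{equation}
First moment calculations in this model are a standard tool; see the survey of Wormald~\cite{Wormald}.

\section{Separators and potential maximal cliques via multiway cuts}\label{sec:cuts}

For a $3$-terminal graph $G$, let $G^+$ be obtained by adding three vertices $z_1,z_2,z_3$, where $z_h$ is adjacent exactly to the two terminals other than $t_h$.

\begin{proposition}\label{prop:reduction}
Let $S$ be a minimal multiway cut of a $k$-terminal graph $G$.
\begin{enumerate}[(i)]
\item If $k=2$, then $S$ is a minimal separator of $G$. If, in addition, $S$ is clean, then it is a minimal cutset of $G$.
\item If $k=3$, then $S\cup\{z_1,z_2,z_3\}$ is a potential maximal clique of $G^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C_h$ be the component of $G-S$ containing $t_h$.

If $k=2$, then $C_1$ and $C_2$ are full and Proposition~\ref{prop:full} applies. Suppose that $S$ is clean and $S'\subsetneq S$. The graph $G-S'$ consists of $C_1$, $C_2$, and a non-empty set of vertices each having neighbors in both. It is therefore connected, and $S$ is a minimal cutset.

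Let $k=3$ and $\Omega=S\cup\{z_1,z_2,z_3\}$, so that $G^+-\Omega=G-S$. The vertex $z_h$ has no neighbor in $C_h$ and none in any component without a terminal. Hence no component is full. Every vertex of $\Omega$ lies in at least two of the three sets $N_{G^+}(C_h)$, so any two vertices of $\Omega$ lie in a common one. The statement follows from Theorem~\ref{thm:BT}.
\end{proof}

As in~\cite{FKTV,GM}, a single good graph yields arbitrarily large ones.

\begin{lemma}\label{lem:glue}
Let $H$ be a $k$-terminal graph with $r\ge1$ non-terminals and $M\ge 1$ minimal multiway cuts. For every $n\ge k$, some $k$-terminal graph on $n$ vertices has at least $M^{\lfloor (n-k)/r\rfloor}$ minimal multiway cuts. The same holds for clean minimal multiway cuts.
\end{lemma}

\begin{proof}
Take $\lfloor (n-k)/r\rfloor$ copies of $H$ that share the terminals and are otherwise disjoint, and attach pendant vertices to $t_1$ until there are $n$ vertices. Choose a minimal multiway cut in each copy and let $S$ be their union. After $S$ is removed, the component of $t_h$ is the union of its components in the copies, together with the pendant vertices if $h=1$. Thus $S$ is a minimal multiway cut, and it is clean if all the chosen cuts are. Different choices give different sets $S$.
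\end{proof}

Applying Lemma~\ref{lem:glue} and Proposition~\ref{prop:reduction}(ii) to Example~\ref{ex:triangle}, we obtain a first improvement.

\begin{corollary}\label{cor:explicit}
For every $n\ge 6$ we have $\pmc(n)\ge 8^{\lfloor (n-6)/5\rfloor}$.
\end{corollary}

\section{Multiway cuts via labellings}\label{sec:labels}

The difficulty in counting multiway cuts is that connectivity of a part cannot be checked locally. We will ask instead that every component of a part contain a cycle. If the ambient multigraph has few disjoint cycles, such a part has few components, and a few new edges can join them. This weaker property has a local certificate that is essentially unique, namely the decomposition into a subgraph of minimum degree at least two and trees attached to it. The decomposition is familiar from the enumeration of connected graphs; see, e.g., Pittel and Wormald~\cite{PW}.

Fix integers $k\ge2$ and $d\ge3$. We use $3k+1$ \emph{labels}: the label $0$ and, for each $h\in[k]$, labels $c_h$, $p_h$, $o_h$. Informally, $c_h$ marks the core of the $h$-th part, $p_h$ points towards that core, and $o_h$ points away from it. A \emph{word} is a sequence of $d$ labels.

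\begin{definition}\label{def:words}
The following words are \emph{admissible}.
\begin{enumerate}[(i)]
\item \emph{Words of color $h\in[k]$ and rank $1$:} one entry is $p_h$ and the others are $o_h$.
\item \emph{Words of color $h\in[k]$ and rank $j\in\{2,\ldots,d\}$:} exactly $j$ entries are $c_h$ and the others are $o_h$.
\item \emph{Colorless words of rank $i\in\{2,\ldots,d\}$:} exactly $i$ entries belong to $\{p_1,\ldots,p_k\}$, these entries are not all equal, and the others are $0$.
\item \emph{The colorless word of rank $0$:} all entries are $0$.
\end{enumerate}
A \emph{labelling} assigns labels to the half-edges so that every vertex receives an admissible word. It is \emph{compatible} with a pairing if the two labels of every edge are $0,0$, or $c_h,c_h$, or $p_h,o_h$, for some $h\in[k]$.
\end{definition}

The \emph{parts} of a labelling are the sets $V_1,\ldots,V_k$, where $V_h$ consists of the vertices whose word has color $h$. Its \emph{boundary} is the set of vertices whose word is colorless of positive rank.

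\begin{lemma}\label{lem:structure}
Let $V_1,\ldots,V_k$ be the parts and $S$ the boundary of a labelling compatible with a pairing $F$. Then:
\begin{enumerate}[(i)]
\item $N(V_h)\subseteq S$ for every $h\in[k]$.
\item Every vertex of $S$ has neighbors in at least two parts.
\item Every component of every $F[V_h]$ contains a cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
The labels $c_h$ and $o_h$ occur only at vertices of $V_h$, and $p_h$ occurs only at vertices of $V_h\cup S$. Both halves of an edge incident with $V_h$ have labels among these three, which gives~(i). A vertex of $S$ has half-edges labelled $p_g$ and $p_h$ with $g\ne h$. Their partners are labelled $o_g$ and $o_h$, which gives~(ii).

For~(iii), consider a component of $F[V_h]$ with $n_1$ vertices of rank $1$ and $n_2$ vertices of larger rank. A half-edge labelled $p_h$ or $c_h$ at a vertex of the component has its partner in the component. So the component has $n_1$ edges labelled $p_h,o_h$ and at least $n_2$ edges labelled $c_h,c_h$. Having at least as many edges as vertices, it contains a cycle.
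\end{proof}

\begin{lemma}\label{lem:unique}
Let $F$ be a pairing that does not contain $m$ vertex-disjoint cycles. Then at most $3^m$ labellings compatible with $F$ have the same sequence of parts $(V_1,\ldots,V_k)$.
\end{lemma}

\begin{proof}
Fix the parts of a compatible labelling. An edge with both ends outside the parts must be labelled $0,0$. An edge leaving $V_h$ must have the label $o_h$ at its end in $V_h$ and $p_h$ at its other end. By Lemma~\ref{lem:structure}(iii), the multigraphs $F[V_h]$ have fewer than $m$ components in total. It therefore suffices to show that the edges of a component $C$ of $F[V_h]$ can be labelled in at most three ways. In every compatible labelling with the given parts, $C$ has the following property.
\begin{quote}
$(*)$ Apart from half-edges labelled $o_h$, every vertex has either a single half-edge, labelled $p_h$, or at least two half-edges, all labelled $c_h$.
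\end{quote}

Suppose that $C$ has a vertex $v$ of degree one. By $(*)$, its edge is labelled $p_h$ at $v$, and hence $o_h$ at the other end. The labels of this edge are thus forced, and deleting $v$ preserves $(*)$. We repeat this as long as possible, in an order that depends only on $C$. Since $C$ contains a cycle, we end with a non-empty connected multigraph $C'$ of minimum degree at least two that satisfies $(*)$.

Let $W$ be the set of vertices with a half-edge labelled $p_h$ in $C'$. If $W$ is empty, all edges of $C'$ are labelled $c_h,c_h$, which is one possibility. Suppose that $W$ is not empty. No edge at a vertex of $W$ is labelled $c_h,c_h$, so every edge of $C'$ incident with $W$ contains one of the $|W|$ half-edges labelled $p_h$. Exactly $|W|$ edges are therefore incident with $W$. As the degrees in $W$ sum to at least $2|W|$, all these degrees equal two and no edge leaves $W$. Hence $C'$ is a cycle, each vertex of which has one label $p_h$ and one label $o_h$. There are two such labellings, one for each orientation of the cycle.
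\end{proof}

\section{The lower bounds}\label{sec:main}

In this section we state the counting lemma and deduce the main theorem from it. Let $I=\{0\}\cup\{2,\ldots,d\}$. The number of colored words of rank $j\in[d]$ and the number of colorless words of rank $i\in I$ are, respectively,
\[
a_j=k\binom dj
\qquad\text{and}\qquad
b_i=\begin{cases}1&\text{if } i=0,\\[2pt] \binom di\,(k^i-k)&\text{if } i\ge2.\end{cases}
\]
We will prescribe the relative frequencies of these classes of words. The only restriction is that the labels $o_h$ and $p_h$ must be equally frequent.

\begin{definition}\label{def:profile}
A \emph{$(k,d)$-profile} is a sequence $\pi=\big((x_j)_{j\in[d]},(y_i)_{i\in I}\big)$ of non-negative integers, not all zero, such that
\begin{equation}\label{eq:balance}
\sum_{j\in[d]}(d-j)x_j=x_1+\sum_{i\in I} i\,y_i .
\end{equation}
Let $P$ be the common value of the two sides, and put
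\[
N=\sum_{j\in[d]}x_j+\sum_{i\in I}y_i,\qquad
K=\sum_{j=2}^d j\,x_j,\qquad
Z=\sum_{i\in I}(d-i)y_i .
\]
The \emph{rate} of $\pi$ is $\rho(\pi)=\exp\big((\Phi-\Psi)/N\big)$, where
\begin{align*}
\Phi&=N\ln N-\sum_{j\in[d]}x_j\ln\frac{x_j}{a_j}-\sum_{i\in I}y_i\ln\frac{y_i}{b_i},\\
\Psi&=\frac{dN}{2}\ln(dN)-\frac K2\ln\frac Kk-P\ln\frac Pk-\frac Z2\ln Z .
\end{align*}
\end{definition}

Adding both sides of~\eqref{eq:balance} to $K+Z$ shows that
\begin{equation}\label{eq:total}
K+2P+Z=dN.
\end{equation}

\begin{lemma}[Counting Lemma]\label{lem:counting}
Let $\pi$ be a $(k,d)$-profile. For infinitely many $n$ there is a $k$-terminal graph $H_n$ such that:
\begin{enumerate}[(i)]
\item $H_n$ has $n$ non-terminals, each of degree at most $d+1$.
\item Only $o(n)$ edges of $H_n$ are incident with terminals.
\item $H_n$ has at least $\rho(\pi)^n e^{-o(n)}$ minimal multiway cuts. If $y_0=0$, it has at least this many clean ones.
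\end{enumerate}
\end{lemma}

We prove Lemma~\ref{lem:counting} in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
For every sufficiently large $n$,
\[
\sep(n)\ge1.47^n,\qquad \cut(n)\ge1.46^n,\qquad \pmc(n)\ge1.54^n .
\]
\end{theorem}

\begin{proof}
Consider the following three sequences.
\[
\begin{array}{c|cc|c|c|c|cccc}
 & k & d & x_1,\ldots,x_d & y_0 & y_2,\ldots,y_d & N & K & P & Z\\ \hline
\pi_1 & 2&5& 39,\,43,\,23,\,6,\,1 & 1 & 14,\,32,\,31,\,10 & 200&184&337&142\\
\pi_2 & 2&5& 39,\,43,\,23,\,6,\,1 & 0 & 14,\,32,\,31,\,10 & 199&184&337&137\\
\pi_3 & 3&4& 96,\,49,\,12,\,1 & 2 & 29,\,48,\,25 & 262&138&398&114
\end{array}
\]
They are profiles, since~\eqref{eq:balance} reads $156+129+46+6=39+28+96+124+50$ for the first two and $288+98+12=96+58+144+100$ for the third. Direct evaluation, recorded in the appendix, gives
\[
\rho(\pi_1)>1.47,\qquad \rho(\pi_2)>1.46,\qquad \rho(\pi_3)>1.54 .
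\]

By Lemma~\ref{lem:counting} applied to $\pi_1$, for some $r$ there is a $2$-terminal graph with $r$ non-terminals and $M>1.47^r$ minimal multiway cuts. Lemma~\ref{lem:glue} and Proposition~\ref{prop:reduction}(i) give $\sep(n)\ge M^{\lfloor (n-2)/r\rfloor}$, which exceeds $1.47^n$ for all large $n$. Since $\pi_2$ has $y_0=0$, the same argument with clean cuts gives the bound on $\cut(n)$.

Finally, $\pi_3$ yields a $3$-terminal graph with $r'$ non-terminals and $M'>1.54^{r'}$ minimal multiway cuts. Lemma~\ref{lem:glue}, with $n-3$ in place of $n$, and Proposition~\ref{prop:reduction}(ii) give $\pmc(n)\ge (M')^{\lfloor (n-6)/r'\rfloor}$, which exceeds $1.54^n$ for all large $n$.
\end{proof}

\begin{remark}
The profiles were obtained by rounding approximate solutions of the stationarity conditions for $\rho$. These conditions are the belief propagation equations of statistical physics for our labellings; see~\cite{MM}. The proof uses only the integers in the table, and we do not claim that they are optimal.
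\end{remark}

\section{Algorithmic aspects}\label{sec:algo}

The minimal separators of a graph can be listed in polynomial time per separator~\cite{BBC}. The worst-case complexity of listing them is thus $\sep(n)$ up to a polynomial factor, and Theorem~\ref{thm:main} bounds it from below. In the same way, the theorem bounds from below the worst-case running time of every implementation of the Bouchitt\'e--Todinca method that generates all potential maximal cliques. This is a limitation of the method and not a hardness result for computing treewidth. Indeed, it persists on graphs whose treewidth is easy to compute.

\begin{corollary}\label{cor:sparse}
There is a constant $w$ such that each of the following exists for infinitely many $n$:
\begin{enumerate}[(i)]
\item an $n$-vertex graph of pathwidth at most $w$ and maximum degree at most $6$ with at least $1.47^n$ minimal separators;
\item an $n$-vertex graph of pathwidth at most $w$ and maximum degree at most $5$ with at least $1.54^n$ potential maximal cliques.
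\end{enumerate}
\end{corollary}

\begin{proof}
Let $(\pi,\beta)$ be $(\pi_1,1.47)$ for~(i) and $(\pi_3,1.54)$ for~(ii). By Lemma~\ref{lem:counting}, we can fix a graph $H_r$ with $q$ edges at the terminals and $M>\beta^{r+q}$ minimal multiway cuts. Take $s$ copies of $H_r$ sharing their terminals. Replace each terminal $t_h$ by a path that starts at $t_h$ and has one further vertex for each edge formerly incident with $t_h$. That vertex takes over the edge, and these vertices appear along the path in the order of the copies.

The $M^s$ minimal multiway cuts from the proof of Lemma~\ref{lem:glue} avoid the new paths and remain minimal multiway cuts. In case~(ii), add $z_1,z_2,z_3$. The resulting graph has maximum degree at most $d+1$ and $n\le s(r+q)+6$ vertices. For large $s$ we have $M^s\ge\beta^n$, so Proposition~\ref{prop:reduction} gives the required count.

Let $B_i$ consist of the $r$ non-terminals of the $i$-th copy and its $q$ path vertices. For $1\le i<s$, form a bag from $B_i\cup B_{i+1}$, the terminals, and the vertices $z_h$ if present. These bags form a path decomposition of width less than $2(r+q)+6$.
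\end{proof}

The lower bounds for the two families now differ substantially. Since $1.54$ is still below the upper bound for minimal separators, our results leave the following open.

\begin{question}
Is there a constant $c>1$ such that $\pmc(n)\ge c^n\,\sep(n)$ for all large $n$?
\end{question}

\section{Proof of Lemma~\ref{lem:counting} (Counting Lemma)}\label{sec:proof}

Fix a $(k,d)$-profile $\pi$ and write $\rho=\rho(\pi)$. Let $\lambda$ tend to infinity through the multiples of $2\prod_j a_j\prod_i b_i$, and let $n=\lambda N$. Note that $2k$ divides $\lambda$. Implied constants depend only on $k$, $d$, and $\pi$.

A \emph{$\pi$-labelling} is a labelling in which each colored word of rank $j$ is received by exactly $\lambda x_j/a_j$ vertices and each colorless word of rank $i$ by exactly $\lambda y_i/b_i$ vertices. Let $F$ be a uniformly random pairing, and let $X(F)$ be the number of $\pi$-labellings compatible with $F$. The proof proceeds through three claims.

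\begin{claim}\label{cl:mean}
$\mathbb{E}\,X(F)=\rho^n e^{O(\ln n)}$.
\end{claim}

\begin{proof}
By~\eqref{eq:stirling}, the number of $\pi$-labellings is
\[
\frac{n!}{\prod_{j}\big((\lambda x_j/a_j)!\big)^{a_j}\,\prod_{i}\big((\lambda y_i/b_i)!\big)^{b_i}}
=e^{\lambda\Phi+O(\ln n)}.
\]
Fix one of them. The multiset of its words is invariant under permuting the colors. Together with~\eqref{eq:balance}, this shows that for each $h$ the label $c_h$ occurs $\lambda K/k$ times, while $o_h$ and $p_h$ occur $\lambda P/k$ times each. The label $0$ occurs $\lambda Z$ times. Both $\lambda K/k$ and $\lambda Z$ are even. The probability that $F$ is compatible with the labelling is therefore
\[
\frac{\big((\lambda K/k-1)!!\big)^k\;\big((\lambda P/k)!\big)^k\;(\lambda Z-1)!!}{(\lambda dN-1)!!}.
\]
By~\eqref{eq:stirling}, its logarithm is
\[
-\lambda\Psi+\lambda(\ln\lambda-1)\Big(\frac K2+P+\frac Z2-\frac{dN}2\Big)+O(\ln n),
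\]
and the middle term vanishes by~\eqref{eq:total}. The claim follows, as $e^{\lambda(\Phi-\Psi)}=\rho^n$.
\end{proof}

The expectation might in principle come from exponentially rare pairings with many disjoint cycles. The next estimate is strong enough to exclude this.

\begin{claim}\label{cl:cycles}
For every $m\ge1$, the probability that $F$ contains $m$ vertex-disjoint cycles is at most $(2d^2)^{n+1}/m!$.
\end{claim}

\begin{proof}
We count ordered lists of $m$ vertex-disjoint cycles with total length $\ell$, where $\ell\le n$. The lengths of the cycles can be chosen in at most $2^\ell$ ways. Given the lengths, such a list is described by a sequence of $\ell$ distinct vertices, each with an entering and a leaving half-edge. There are at most $(nd^2)^\ell$ such sequences. Each prescribes $\ell$ disjoint pairs, and all of them belong to $F$ with probability
\[
\prod_{i=1}^{\ell}\frac1{dn-2i+1}\le n^{-\ell},
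\]
because $d\ge3$ and $\ell\le n$. The expected number of lists is hence at most $\sum_{\ell=1}^n(2d^2)^\ell\le(2d^2)^{n+1}$. A pairing with $m$ vertex-disjoint cycles contains at least $m!$ lists, so Markov's inequality gives the claim.
\end{proof}

From now on let $m=\lceil n/\sqrt{\ln n}\,\rceil$. Then $m=o(n)$, while $\ln m!=(1+o(1))\,n\sqrt{\ln n}$.

\begin{claim}\label{cl:pairing}
Some pairing $F_0$ without $m$ vertex-disjoint cycles satisfies $X(F_0)\ge\rho^ne^{-o(n)}$.
\end{claim}

\begin{proof}
We always have $X(F)\le(3k+1)^{dn}$. By Claim~\ref{cl:cycles}, the pairings with $m$ vertex-disjoint cycles contribute at most $(3k+1)^{dn}(2d^2)^{n+1}/m!$ to $\mathbb{E}\,X(F)$. This quantity tends to zero faster than any exponential function of $n$. By Claim~\ref{cl:mean}, for large $n$ the other pairings contribute at least half of $\mathbb{E}\,X(F)$. One of them therefore satisfies $X(F_0)\ge\frac12\mathbb{E}\,X(F)$.
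\end{proof}

We can now construct $H_n$. Let $\mathcal{V}$ be the set of sequences of parts $(V_1,\ldots,V_k)$ of the $\pi$-labellings compatible with $F_0$. By Lemma~\ref{lem:unique} and Claim~\ref{cl:pairing},
\[
|\mathcal{V}|\ge 3^{-m}X(F_0)\ge\rho^ne^{-o(n)}.
\]
To each member of $\mathcal{V}$ associate the sequence $(R_1,\ldots,R_k)$, where $R_h$ consists of the smallest vertex of each component of $F_0[V_h]$. The sets $R_h$ are pairwise disjoint, and by Lemma~\ref{lem:structure}(iii) they have fewer than $m$ elements in total. The number of such sequences is at most
\[
\sum_{i<m}\binom ni k^i\le\Big(\frac{ekn}{m}\Big)^m=e^{o(n)}.
\]
Hence one sequence $(R_1,\ldots,R_k)$ is associated to all members of a subfamily $\mathcal{V}'\subseteq\mathcal{V}$ with $|\mathcal{V}'|\ge\rho^ne^{-o(n)}$.

Obtain $H_n$ from $F_0$ by deleting loops, keeping one edge from each class of parallel edges, and adding terminals $t_1,\ldots,t_k$, where $t_h$ is adjacent exactly to the vertices of $R_h$. Each non-terminal gains at most one edge, and fewer than $m$ edges are added. This proves~(i) and~(ii).

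Let $(V_1,\ldots,V_k)\in\mathcal{V}'$, and let $S$ be the boundary of a compatible $\pi$-labelling with these parts. Since $R_h$ is contained in $V_h$ and meets every component of $F_0[V_h]$, the set $V_h\cup\{t_h\}$ induces a connected subgraph of $H_n$. By Lemma~\ref{lem:structure}(i), it is the vertex set of a component of $H_n-S$. By Lemma~\ref{lem:structure}(ii), $S$ is a minimal multiway cut of $H_n$. If $y_0=0$, every non-terminal lies in $S$ or in a part, so $S$ is clean.

Finally, $S$ determines each $V_h$, as the set of non-terminals in the component of $t_h$. Different members of $\mathcal{V}'$ therefore give different minimal multiway cuts. This proves~(iii), and with it the Counting Lemma.\qed

\appendix
\section*{Appendix: The rates of the three profiles}

For $(k,d)=(2,5)$ we have $(a_1,\ldots,a_5)=(10,20,20,10,2)$ and $(b_2,\ldots,b_5)=(20,60,70,30)$. For $(k,d)=(3,4)$ we have $(a_1,\ldots,a_4)=(12,18,12,3)$ and $(b_2,b_3,b_4)=(36,96,78)$. The table lists the seven summands of $\Phi-\Psi$ with their signs, each with error less than $0.001$.
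\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|rrr}
 & \pi_1 & \pi_2 & \pi_3\\ \hline
N\ln N & 1059.663 & 1053.368 & 1458.906\\
-\sum_j x_j\ln(x_j/a_j) & -85.450 & -85.450 & -247.599\\
-\sum_i y_i\ln(y_i/b_i) & 61.345 & 61.345 & 66.601\\
-\frac{dN}2\ln(dN) & -3453.878 & -3434.115 & -3644.231\\
\frac K2\ln(K/k) & 416.005 & 416.005 & 264.176\\
P\ln(P/k) & 1727.777 & 1727.777 & 1945.360\\
\frac Z2\ln Z & 351.864 & 337.019 & 269.963
\end{array}
\]
Summing the columns shows that $\Phi-\Psi$ exceeds $77.31$, $75.93$, and $113.16$, respectively. On the other hand,
\[
200\ln1.47<77.06,\qquad 199\ln1.46<75.32,\qquad 262\ln1.54<113.13 .
\]
This gives the three inequalities used in the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{BC} E.~A. Bender and E.~R. Canfield. The asymptotic number of labeled graphs with given degree sequences. \emph{J. Combin. Theory Ser. A} 24 (1978), 296--307.

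\bibitem{BBC} A.~Berry, J.-P. Bordat, and O.~Cogis. Generating all the minimal separators of a graph. \emph{Internat. J. Found. Comput. Sci.} 11 (2000), 397--403.

\bibitem{Bollobas} B.~Bollob\'as. A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. \emph{European J. Combin.} 1 (1980), 311--316.

\bibitem{BT01} V.~Bouchitt\'e and I.~Todinca. Treewidth and minimum fill-in: grouping the minimal separators. \emph{SIAM J. Comput.} 31 (2001), 212--232.

\bibitem{BT02} V.~Bouchitt\'e and I.~Todinca. Listing all potential maximal cliques of a graph. \emph{Theoret. Comput. Sci.} 276 (2002), 17--32.

\bibitem{CGMW} K.~Clinch, S.~Gaspers, S.~Mackenzie, and Q.~Wang. Faster exponential-time approximate counting via bounded self-reductions. arXiv:2607.06393, 2026.

\bibitem{FK} F.~V. Fomin and D.~Kratsch. \emph{Exact Exponential Algorithms}. Springer, 2010.

\bibitem{FKTV} F.~V. Fomin, D.~Kratsch, I.~Todinca, and Y.~Villanger. Exact algorithms for treewidth and minimum fill-in. \emph{SIAM J. Comput.} 38 (2008), 1058--1079.

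\bibitem{FLMT} F.~V. Fomin, M.~Liedloff, P.~Montealegre, and I.~Todinca. Algorithms parameterized by vertex cover and modular width, through potential maximal cliques. \emph{Algorithmica} 80 (2018), 1146--1169.

\bibitem{FTV} F.~V. Fomin, I.~Todinca, and Y.~Villanger. Large induced subgraphs via triangulations and CMSO. \emph{SIAM J. Comput.} 44 (2015), 54--87.

\bibitem{FV10} F.~V. Fomin and Y.~Villanger. Finding induced subgraphs via minimal triangulations. In \emph{Proc. STACS 2010}, LIPIcs 5, 383--394.

\bibitem{FV12} F.~V. Fomin and Y.~Villanger. Treewidth computation and extremal combinatorics. \emph{Combinatorica} 32 (2012), 289--308.

\bibitem{GM} S.~Gaspers and S.~Mackenzie. On the number of minimal separators in graphs. \emph{J. Graph Theory} 87 (2018), 653--659. Preprint: arXiv:1503.01203.

\bibitem{Korhonen} T.~Korhonen. Tight bounds for potential maximal cliques parameterized by vertex cover. arXiv:2011.11282, 2020.

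\bibitem{MM} M.~M\'ezard and A.~Montanari. \emph{Information, Physics, and Computation}. Oxford University Press, 2009.

\bibitem{MoonMoser} J.~W. Moon and L.~Moser. On cliques in graphs. \emph{Israel J. Math.} 3 (1965), 23--28.

\bibitem{PW} B.~Pittel and N.~C. Wormald. Counting connected graphs inside-out. \emph{J. Combin. Theory Ser. B} 93 (2005), 127--172.

\bibitem{Wormald} N.~C. Wormald. Models of random regular graphs. In \emph{Surveys in Combinatorics, 1999}, Cambridge University Press, 1999, 239--298.

\end{thebibliography}
\end{document}
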